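# Sharp forms of Hamilton's gradient estimate on RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<u\le1$ solve the heat equation on an $\mathrm{RCD}(K,N)$ space. For $K\le0$ and $N<\infty$ we prove
$$|\nabla\log u|\le\sqrt{\log(1/u)/t}+\sqrt{(N-1)|K|}+C_N/\sqrt t,$$
and we show that the first two terms are simultaneously optimal. For every $K$ we also strengthen the Gaussian-profile gradient bound to a joint constraint on $(u,|\nabla u|,\partial_tu)$. For $K=0$ this constraint is the exact range of the triple. It yields a sharp Euclidean comparison for heat kernels at any two space-time points.

## 1. Introduction

Let $(X,d,m)$ be an $\mathrm{RCD}(K,N)$ space with full support, where $1<N\le\infty$, and let $P_t$ be its heat semigroup. Throughout, $f:X\to[0,1]$ is Borel and
$$u(x,t)=P_tf(x),\qquad L=\log(1/u).$$
A solution bounded by $M$ is reduced to this case by dividing by $M$. When logarithms occur, $f$ is not a.e. zero. We write $|\nabla u|$ for the local Lipschitz constant and $Du$ for the weak gradient, so $|Du|\le|\nabla u|$ a.e. The symbol $C_N$ denotes constants depending only on $N$.

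### Known results

For $K\le0$, Hamilton's estimate [Ha] is
$$|\nabla\log u|^2\le(t^{-1}+2|K|)\,L.\tag{1}$$
Kotschwar [Ko] extended it to complete manifolds. The main theorem of Jiang and Zhang [JZ] extends it to proper $\mathrm{RCD}(K,\infty)$ spaces and data in some $L^q$, $q<\infty$. The coefficient can be lowered to $2K/(e^{2Kt}-1)$; see [Li, GP].

The best dimension-free bound implies all of these:
$$|\nabla u|\le\sqrt{\frac K{e^{2Kt}-1}}\;I(u),\qquad I=\Phi'\circ\Phi^{-1}.\tag{2}$$
Here $\Phi$ is the normal distribution function, and $I(u)\le u\sqrt{2L}$. Inequality (2) is due to Bakry, Gentil and Ledoux [BL1, BGL], and to De Ponti and Mondino [DM] on $\mathrm{RCD}(K,\infty)$ spaces. Bamler [Ba] and Koirala [Kr] give Ricci flow and convex order versions. Half-lines in $(\mathbb R,e^{-Kx^2/2}dx)$ give equality, so (2) is optimal for $N=\infty$.

For finite $N$, the Li–Yau inequality [LY] and its entropic refinements [BL2, BBG] also involve $\partial_tu$. Explicit upper bounds for $\partial_tu/u$ appear in [Ha, GP]. For positive harmonic functions, Li and Wang [LW] proved the sharp bound $|\nabla\log u|\le\sqrt{(N-1)|K|}$. On manifolds, Chabi and Souplet [CS] recently obtained essentially optimal Hamilton-type estimates aimed at large times. We therefore claim no priority for the order of magnitude in Theorem 1. Its content is the exact constants.

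### New results

**Theorem 1.** *Let $K\le0$, $N<\infty$ and $h=\sqrt{(N-1)|K|}$. At every point of $X\times(0,\infty)$,*
$$|\nabla\log u|\le\sqrt{L/t}+h+C_N/\sqrt t,\tag{3}$$
$$|\nabla\log u|\le\sqrt{L/t}+\sqrt{N|K|}.\tag{4}$$
*Moreover, for every $\alpha>0$,*
$$\lim_{t\to\infty}\ \sup\big\{|\nabla\log u|(x,t):\ L(x,t)\le\alpha^2t\big\}=\alpha+h,\tag{5}$$
*where the supremum is over all $\mathrm{RCD}(K,N)$ spaces, data $f$ and points $x$.*

Thus neither the coefficient $1$ nor the constant $h$ in (3) can be lowered. For $K<0$, the bounds (1) and (2) give only $\alpha\sqrt{2|K|t}\,(1+o(1))$ for the supremum in (5). Letting $t\to\infty$ in (3) recovers the Li–Wang constant for bounded positive harmonic functions.

The next theorem contains (2) for all values of $K$, $t$ and $u$. Let $Z$ be standard normal, let $Y$ be an independent $\chi^2$ variable with $N-1$ degrees of freedom, and put $Q=Z^2+Y-N$. Define
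$$\mathcal Z_N=\big\{(\mathbb E\zeta,\ \mathbb E[\zeta Z],\ \mathbb E[\zeta Q]):\ \zeta=\zeta(Z,Y)\in[0,1]\big\}\subset\mathbb R^3.$$
This is a compact convex set with support function $\mathbb E(a+bZ+cQ)_+$.

**Theorem 2.** *Let $K\in\mathbb R$ and $N<\infty$. For $\phi\in C^\infty[0,t]$ with $\phi(0)=1$ and $\phi(t)=0$, put*
$$\kappa^2=\frac12\int_0^t(\phi'+K\phi)^2ds,\qquad\eta=1-2K\int_0^t\phi^2ds.$$
*At time $t$, at every point and for all $a,b,c\in\mathbb R$,*
$$au+\frac b\kappa|\nabla u|+\frac{c\,\eta}{\kappa^2}\,\partial_tu\le\mathbb E(a+bZ+cQ)_+.\tag{6}$$
*For $N=\infty$ this holds with $c=0$. For $K=0$, $N<\infty$ and $\phi=1-s/t$, it says*
$$\big(u,\ \sqrt{2t}\,|\nabla u|,\ 2t\,\partial_tu\big)\in\mathcal Z_N.\tag{7}$$
*Conversely, for each $t>0$, every point of $\mathcal Z_N$ with nonnegative second coordinate is attained in (7) on some $\mathrm{RCD}(0,N)$ space.*

So (7) is the strongest possible relation between $t$, $u$, $|\nabla u|$ and $\partial_tu$ on $\mathrm{RCD}(0,N)$ spaces. Here are three special cases.

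* Take $\phi(s)=\sinh(K(t-s))/\sinh(Kt)$, so that $\kappa^2=K/(e^{2Kt}-1)$. Setting $b=1$, $c=0$ and optimizing in $a$ gives (2). This includes the theorem of [JZ], without properness or integrability. Given $\mathbb E\zeta=u\in(0,1)$, the unique maximizer of $\mathbb E[\zeta Z]$ is $1_{\{Z>-\Phi^{-1}(u)\}}$. Hence, for $N<\infty$, (6) gives a strictly smaller gradient bound than (2) unless $\eta\,\partial_tu=-\kappa^2\Phi^{-1}(u)I(u)$.
* For $K=0$, take $a+bZ+cQ=-(Z-\beta)^2-Y$ and optimize in $\beta$. This gives the Li–Yau inequality $|\nabla\log u|^2-\partial_t\log u\le N/(2t)$.
* For $K=0$, taking $a=b=0$ gives the sharp analyticity constant
$$\|\Delta P_t\|_{L^\infty\to L^\infty}\le\frac{\mathbb E|Q|}{2t}=\frac{2}{t\,\Gamma(N/2)}\Big(\frac N{2e}\Big)^{N/2}.$$

Inequality (7) can be integrated without loss. Let $p_t(x,y)$ be the heat kernel. For convex $\Psi:(0,\infty)\to\mathbb R$, write $\mathcal D_\Psi(\mu_1|\mu_0)=\int\Psi(d\mu_1/d\mu_0)\,d\mu_0$.

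**Theorem 3.** *Let $K=0$, $N<\infty$, $x_0,x_1\in X$ and $t_0,t_1>0$. For $i=0,1$, let $\mu_i=p_{t_i}(x_i,\cdot)\,m$, and let $\nu_i$ be the law of $(i\,d(x_0,x_1)+\sqrt{2t_i}\,Z,\ 2t_iY)$. Then*
$$\mathcal D_\Psi(\mu_1|\mu_0)\le\mathcal D_\Psi(\nu_1|\nu_0)\quad\text{for every convex }\Psi.$$

For integer $N$, equality holds in $\mathbb R^N$.

To our knowledge, the sharp statements in Theorems 1–3 are new even for smooth manifolds. For $N=\infty$ we only recover the optimal bound (2). We do not claim that (6) is exact for $K\ne0$, and we do not know whether the last term of (3) can be dropped.

## 2. Calculus along the heat flow

Integrals over $X$ are with respect to $m$. We use the following known facts.

**(F1) Heat flow** [AGS, AGMR]. The space $X$ is a length space. The semigroup has a Markov kernel and preserves mass, and $u$ is continuous on $X\times(0,\infty)$. For $w\in L^2\cap L^\infty$ and $\delta>0$, the function $P_\delta w$ is a *test function*: it is bounded, Lipschitz and in $D(\Delta)$, with Laplacian in $W^{1,2}$. If $w\in W^{1,2}$ has bounded gradient, then $|\nabla P_\delta w|^2\le e^{-2K\delta}P_\delta(|Dw|^2)$ everywhere.

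**(F2) Bochner inequality** ([Sa], [G2, Theorem 3.3.8], [Hn, Proposition 3.2 and Theorem 3.3]). Let $w$ be a test function with Hessian $H$, and let $\gamma=|Dw|^2$. Then $H\in L^2$, $\gamma\in W^{1,2}$ and $D\gamma=2H\,Dw$. For $0\le\chi\in W^{1,2}\cap L^\infty$,
$$-\frac12\int\langle D\chi,D\gamma\rangle\ge\int\chi\big(\langle Dw,D\Delta w\rangle+K\gamma+\mathcal R\big),\qquad\mathcal R=|H|^2+\frac{(\Delta w-\operatorname{tr}H)^2}{N-n}.$$
Here $n\le N$ is the dimension of the tangent module. The last term is omitted if $N=\infty$. It is also omitted if $n=N<\infty$, in which case $\operatorname{tr}H=\Delta w$.

**(F3) Finite dimension.** For $N<\infty$ the heat kernel is positive and continuous. By [JLZ, Da], with $C=C(K,N)$,
$$p_t(x,y)+t|\partial_tp_t(x,y)|\le\frac C{m(B(x,\sqrt t))}\exp\Big(Ct-\frac{d(x,y)^2}{Ct}\Big).$$
The function $\partial_tu$ is jointly continuous and is bounded at each positive time. It converges pointwise and boundedly when the data do.

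If also $K\le0$ and $r=d(x,\cdot)$, then Laplacian comparison [G1] and the Bishop–Gromov inequality [St] give
$$\tfrac12\Delta r^2\le N+hr\ \text{ weakly},\qquad\frac{m(B(x,R))}{m(B(x,R_0))}\le\Big(\frac R{R_0}\Big)^Ne^{hR}\quad(R\ge R_0).$$

Call $f$ *regular* if $f=\varepsilon+(1-\varepsilon)P_\delta f_0$, where $0<\varepsilon<1$, $\delta>0$, and $f_0\in L^2$ takes values in $[0,1]$.

**Lemma 4.** *Fix $t>0$. Let $J$ be continuous on $[0,1]\times\mathbb R$, and independent of its second variable if $N=\infty$. Suppose that $|Du|\le J(u,\partial_tu)$ a.e. at time $t$ for all regular $f$. Then $|\nabla u|\le J(u,\partial_tu)$ everywhere at time $t$, for all $f$.*

*Proof.* The function $j=J(u,\partial_tu)$ is bounded and continuous. For regular $f$, (F1) gives $|\nabla P_\sigma u|^2\le e^{-2K\sigma}P_\sigma(j^2)$. Integrate along a rectifiable curve $\Gamma$ from $x$ to $x'$ and let $\sigma\to0$. This gives
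$$|u(x,t)-u(x',t)|\le\int_\Gamma j.$$
For general $f$, apply this to $\varepsilon+(1-\varepsilon)P_\delta(f1_{B_R})$. Let $\varepsilon,\delta\to0$ and then $R\to\infty$. The inequality persists by bounded convergence. The conclusion follows because $j$ is continuous and $X$ is a length space. ∎

For fixed $t$ and $0\le\rho\in L^1\cap L^\infty$, write
$$u_s=P_{t-s}f,\qquad g_s=|Du_s|,\qquad v_s=\Delta u_s,\qquad\rho_s=P_s\rho.$$
We often omit the index $s$. For regular $f$, both $\int\rho_su_s$ and $\int\rho_sv_s$ are independent of $s$. We write $D^2F[\cdot]$ for the Hessian quadratic form in the last two variables of $F$. The next lemma is the Bakry–Émery interpolation with a general integrand.

**Lemma 5.** *Let $f$ be regular. Let $F(s,u,g)$ be smooth on $[0,t]\times[\varepsilon,1]\times\mathbb R$, and even and convex in $g$. Then $\Lambda(s)=\int\rho_sF(s,u_s,g_s)$ is continuous on $[0,t]$ and $C^1$ on $(0,t)$. There are functions $y=y_s\in L^2$ such that $\Lambda'\ge\int\rho_s\,\mathcal LF$, where*
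$$\mathcal LF=F_s+D^2F[(g,y)]+\frac{F_g}g\Big(Kg^2+\frac{(v-y)^2}{N-1}\Big).$$
*At $g=0$, the quotient $F_g/g$ means $F_{gg}$.*

*Proof.* By Whitney's theorem on even functions, $F=G(s,u,\gamma)$ with $\gamma=g^2$ and $G$ smooth. We have $2G_\gamma=F_g/g\ge0$. By conservation of mass we may subtract $G(s,\varepsilon,0)$ from $G$. Then $G(s,u_s,\gamma_s)\in W^{1,2}$.

The curve $s\mapsto u_s-\varepsilon$ is $C^1$ in $W^{1,2}$ and has uniformly bounded gradients. Hence $\gamma_s$ is $C^1$ in $L^2$, with derivative $-2\langle Du,Dv\rangle$. This gives the stated regularity of $\Lambda$, and
$$\Lambda'=-\int\langle D\rho_s,G_uDu+G_\gamma D\gamma\rangle+\int\rho_s\big(G_s-G_uv-2G_\gamma\langle Du,Dv\rangle\big).$$
Integrate $\rho_sG_uv$ by parts, and apply (F2) with $\chi=\rho_sG_\gamma$. We obtain
$$\Lambda'\ge\int\rho_s\Big(G_s+G_{uu}\gamma+2G_{u\gamma}\langle Du,D\gamma\rangle+G_{\gamma\gamma}|D\gamma|^2+2G_\gamma(K\gamma+\mathcal R)\Big).$$

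On $\{g>0\}$, put $e=Du/g$ and $y=\langle He,e\rangle$, so that $D\gamma=2gHe$. The Cauchy–Schwarz inequality, applied to the block of $H$ on $e^\perp$ and the last term of $\mathcal R$, gives
$$\mathcal R\ge|He|^2+\frac{(v-y)^2}{N-1}.$$
The total coefficient of $|He|^2$ is then $4g^2G_{\gamma\gamma}+2G_\gamma=F_{gg}\ge0$. Since $|He|^2\ge y^2$ and $F_{ug}=2gG_{u\gamma}$, the integrand is at least $\rho_s\mathcal LF$.

On $\{g=0\}$, put $y=v/N$. There $D\gamma=0$ and $\mathcal R\ge v^2/N=y^2+(v-y)^2/(N-1)$, so the same conclusion holds. ∎

Taking $F=u\log u\le0$ gives the entropy inequality
$$\int_0^t\!\!\int P_s\rho\,\frac{|DP_{t-s}f|^2}{P_{t-s}f}\,ds\le\int\rho\,P_tf\log\frac1{P_tf}.\tag{8}$$
It extends to every $f\in L^2$ with values in $[0,1]$. To see this, apply it to $\varepsilon+(1-\varepsilon)P_\delta f$ with time $t-\delta$, and use Fatou's lemma.

## 3. Proof of Theorem 1

### 3.1 The time derivative

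The main step is a bound on $\partial_tu$ with the correct constant $h$. We apply (8) in both time directions. We then adapt the classical inequality "entropy $\le$ speed $\times$ volume growth" of Guivarc'h and Kaimanovich.

**Proposition 6.** *Under the assumptions of Theorem 1,*
$$\partial_tu\le u\,\Pi(\Pi+h),\qquad\text{where }\ \Pi=\frac{\sqrt L+C_N}{\sqrt t}.$$

*Proof.* By rescaling the distance we may assume $t=1$. By (F3) we may assume that $f$ has bounded support. Fix $x$ and put
$$U=u(x,1)=e^{-L},\qquad r=d(x,\cdot),\qquad p_s=p_s(x,\cdot),\qquad\sigma=\frac1{2+L+|K|}.$$
Normalize $m$ so that $m(B(x,\sqrt\sigma))=1$. Since $|K|\sigma\le1$, the rescaled bound (F3) gives $p_\sigma\le C_N$.

*Step 1: two entropies.* For $\sigma<s<1$ we have $\partial_tu(x,1)=-\int\langle Dp_s,Du_s\rangle$. By Cauchy–Schwarz,
$$(1-\sigma)\,\partial_tu(x,1)\le\sqrt{E_1E_2},\tag{9}$$
where
$$E_1=\int_\sigma^1\!\!\int p_s\frac{|Du_s|^2}{u_s}\,ds,\qquad E_2=\int_\sigma^1\!\!\int u_s\frac{|Dp_s|^2}{p_s}\,ds.$$
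Apply (8) over time $1-\sigma$ with weight $p_\sigma$ and datum $f$. Together with Jensen's inequality, this gives
$$E_1\le\int p_\sigma u_\sigma\log(1/u_\sigma)\le UL.$$
Apply (8) again with weight $f$ and datum $p_\sigma/C_N$. This gives
$$E_2\le U\int\log(C_N/p_1)\,d\mu,\qquad\mu=U^{-1}fp_1\,m.$$
Here $\mu$ is a probability measure with compact support. For continuous $\theta$, Jensen's inequality and $f\le1$ give
$$\int\theta\,d\mu\le L+\log\int e^\theta p_1.\tag{10}$$

*Step 2: speed.* Let $\lambda>0$ and $w=\exp(\lambda\sqrt{r^2+N})$. By (F3), $\Delta\sqrt{r^2+N}\le h+\sqrt N$. Thus $\Delta w\le\omega w$ weakly, where $\omega=\lambda^2+\lambda(h+\sqrt N)$.

Let $w_j=\chi_j(w)$, where $\chi_j$ is smooth, concave, nondecreasing, eventually constant, and equal to the identity on $[0,j]$. Then $\Delta w_j\le\omega w_j$, and $w_j$ is Lipschitz and constant outside a compact set. Testing against $p_s$ gives $\partial_sP_sw_j(x)\le\omega P_sw_j(x)$. Integrating and letting $j\to\infty$, we get
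$$\int e^{\lambda r}p_1\le\exp\big(\lambda^2+\lambda(h+2\sqrt N)\big).$$
Use (10) with $\theta=\lambda r$ and optimize in $\lambda$:
$$\int r\,d\mu\le2\sqrt L+h+2\sqrt N.$$

*Step 3: volume growth.* By (F3),
$$\int e^{-(h+1)r}=(h+1)\int_0^\infty e^{-(h+1)R}\,m(B(x,R))\,dR\le1+(h+1)\Gamma(N+1)\sigma^{-N/2}.$$
The logarithm of the right side is at most $C_N(1+\sqrt L+h)$. Now use (10) with $\theta=-\log p_1-(h+1)r$, together with Step 2. Enlarging $C_N$ as needed,
$$\frac{E_2}U\le L+(h+1)(2\sqrt L+h+2\sqrt N)+C_N(1+\sqrt L+h)\le(\sqrt L+h+C_N)^2.$$
Finally, $\sqrt L/(1-\sigma)\le\sqrt L+1$. So (9) gives $\partial_tu/u\le(\sqrt L+1)(\sqrt L+h+C_N)$. ∎

### 3.2 Proof of (3)

By Lemma 4 we may take $f$ regular. Let $C_N$ be the constant of Proposition 6. Regard $L=-\log u$ as a function of $u$, and define
$$\theta(L)=\sqrt{1+L}+C_N+1,\qquad J(T,u)=u\Big(h+\frac{\theta(L)}{\sqrt T}\Big).$$
Then
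$$J_T=-\frac{u\theta}{2T^{3/2}},\qquad J_u=h+\frac{\theta-\theta'}{\sqrt T},\qquad J_{uu}=-\frac{\theta'-\theta''}{u\sqrt T}.$$

Put $T=t-s$ and consider a point where $g>J$. Since $g^2\ge u^2\theta^2/T$, $\theta''<0$ and $\theta\theta'\ge\frac12$, we have
$$J_T-J_{uu}g^2\ge0.\tag{11}$$
Proposition 6 at time $T$ gives $v\le\Pi\,u(\Pi+h)\le\Pi J\le\Pi g$. Since $\theta'\le\frac12$, it follows that
$$J_ug-v\ge(J_u-\Pi)g\ge\Big(h+\frac1{2\sqrt t}\Big)g.\tag{12}$$

Choose $\lambda>4|K|t^{3/2}/\varepsilon$. Since $g>J\ge\varepsilon/\sqrt t$, we have $|K|/\lambda\le g/(4t)$. For every $y$, Cauchy–Schwarz and (12) give
$$\lambda(y-J_ug)^2+\frac{(v-y)^2}{(N-1)g}\ge\frac{(J_ug-v)^2}{(N-1)g+1/\lambda}\ge\frac{\big(h^2+\frac1{4t}\big)g^2}{(N-1)g+1/\lambda}\ge|K|g.\tag{13}$$

Let $\chi$ vanish on $(-\infty,0]$ and satisfy $\chi'(z)=e^{\lambda z-1/z}$ for $z>0$. Then $\chi$ is smooth and $\chi''\ge\lambda\chi'\ge0$. Apply Lemma 5 on $[0,t']$, where $t'<t$, to
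$$F(s,u,g)=\chi\big(|g|-J(t-s,u)\big).$$
Where $g\le J$, we have $\mathcal LF=0$. Elsewhere, (11) and (13) give
$$\mathcal LF=\chi''(y-J_ug)^2+\chi'\Big(J_T-J_{uu}g^2-|K|g+\frac{(v-y)^2}{(N-1)g}\Big)\ge0,$$
with $\chi'$ and $\chi''$ evaluated at $g-J$. Hence $\Lambda(0)\le\Lambda(t')$.

The functions $g_s$ are uniformly bounded, while $J\ge\varepsilon/\sqrt{t-s}$. So $\Lambda(t')=0$ when $t'$ is close to $t$. Since $F\ge0$ and $\rho$ is arbitrary, $|Du|\le J(t,u)$ a.e. Lemma 4 and $\sqrt{1+L}\le1+\sqrt L$ give (3). ∎

### 3.3 Proof of (4)

We use the differential inequality of [BL2, BBG]. Take $f$ regular and $F=g^2/u$. Then
$$\mathcal LF=\frac2u\Big[\Big(y-\frac{g^2}u\Big)^2+\frac{(v-y)^2}{N-1}+Kg^2\Big]\ge\frac2u\Big[\frac1N\Big(v-\frac{g^2}u\Big)^2+Kg^2\Big].$$
Normalize $\int\rho_su_s=1$, and put $w=\int\rho_sv_s$ and $k=\sqrt{N|K|}$. Lemma 5 and Cauchy–Schwarz give
$$\Lambda'\ge\tfrac2N\big[(w-\Lambda)^2-k^2\Lambda\big].$$

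If $\Lambda'(s)<0$, then $z=\sqrt{\Lambda(s)}$ satisfies $|w-z^2|<kz$. Any two such numbers $z_1<z_2$ satisfy $z_2^2-z_1^2<k(z_1+z_2)$, so $z_2-z_1<k$. Thus $\sqrt\Lambda$ can decrease only while it lies in a fixed interval of length at most $k$. It follows that $\sqrt{\Lambda(s)}\ge\sqrt{\Lambda(0)}-k$ for all $s$.

By (8), $\int_0^t\Lambda\,ds\le\int\rho uL$, where $u=P_tf$. Therefore
$$\Big(\int\rho u\,|D\log u|^2\Big)^{1/2}\le k+\Big(\frac1t\int\rho uL\Big)^{1/2}.$$
Concentrating $\rho$ on sets where $|D\log u|$ and $L$ are nearly constant gives the a.e. form of (4). Lemma 4 completes the proof. ∎

### 3.4 Proof of (5)

The upper bound follows from (3). For the lower bound, put $k=h/(N-1)$ and take the $\mathrm{RCD}(K,N)$ space $(\mathbb R,\cosh^{N-1}(kx)\,dx)$. Its Laplacian is $\partial_x^2+h\tanh(kx)\partial_x$.

Fix $0<a<b<\alpha$, put $\lambda=a(a+h)$, and consider
$$q'=\lambda-q^2-hq\tanh(kx).$$
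The interval $[a,a+h]$ is forward invariant. A limit of solutions started at points tending to $-\infty$ gives a solution $q:\mathbb R\to[a,a+h]$. It satisfies
$$q'=(a-q)(q+a+h)+o(1)\ \text{ at }+\infty,\qquad q'=(a+h-q)(q+a)+o(1)\ \text{ at }-\infty.$$
Since $q$ is bounded, Gronwall's inequality gives $q(+\infty)=a$ and $q(-\infty)=a+h$.

The function $w(x)=\exp\int_0^xq$ satisfies $\Delta w=\lambda w$. By Doob's transform,
$$P_t(w\psi)(x)=e^{\lambda t}w(x)\,\mathbb E_x\psi(\xi_t),$$
where $\xi$ is the diffusion with generator $\partial_x^2+(h\tanh(kx)+2q)\partial_x$. Its drift is bounded and tends to $2a+h>0$ at both ends. Hence, almost surely, $\xi_t\to+\infty$ and $\xi_t/t\to2a+h$. Consequently $t^{-1}\log w(\xi_t)\to\lambda+a^2$.

For each $t$, take $f=\min\{1,e^{-(\lambda+b^2)t}w\}$. For fixed $x$, as $t\to\infty$,
$$u(x,t)=e^{-b^2t}w(x)\,\mathbb E_x\min\Big\{1,\frac{e^{(\lambda+b^2)t}}{w(\xi_t)}\Big\}=e^{-b^2t}w(x)(1+o(1)).$$
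Since $f$ is nondecreasing, so is $u(\cdot,t)$. Therefore $L\le\alpha^2t$ on $[x,x+1]$ for large $t$. By the mean value theorem, some point of this interval has $\partial_x\log u=\int_x^{x+1}q+o(1)$. Letting $t\to\infty$, then $x\to-\infty$, and then $a\uparrow\alpha$ proves (5). ∎

## 4. Proof of Theorem 2

We apply Lemma 5 to the Legendre transform of a smoothed support function of $\mathcal Z_N$. If $N=\infty$, take $c=0$ and omit all terms involving $N$ or $Y$.

### 4.1 The model function

Fix $c\in\mathbb R$ and $j\in\mathbb N$, and put
$$\Psi(z)=j^{-1}\log(1+e^{jz})+j^{-1}z^2\ \ge\ z_+.$$
For $\tau\ge0$, write $\xi=\sqrt\tau Z$ and $\omega=\tau Y$. Define
$$V^0(\tau,A,B)=\mathbb E\,\Psi\big(A+B\xi+c(\xi^2+\omega-N\tau)\big),\qquad V=V^0+\frac{B^2+4c^2N\tau}j.$$
The function $V$ is a smooth even function of $\sqrt\tau$, so it is smooth on $[0,\infty)\times\mathbb R^2$. It is even in $B$, and $D^2V\ge(2/j)\,\mathrm{Id}$. We claim that
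$$2V_\tau=D^2V[(B,2c)]+4c^2(N-1)\frac{V_B}B.\tag{14}$$

The polynomial $V-V^0$ satisfies (14) by inspection. For $V^0$, use the Gaussian and gamma integration by parts formulas
$$\mathbb E[\xi k]=\tau\,\mathbb E[\partial_\xi k],\qquad\mathbb E[\omega k]=\tau\,\mathbb E[(N-1)k+2\omega\,\partial_\omega k].$$
The $\tau$-derivative of the argument of $\Psi$ is $\xi(B+2c\xi)/(2\tau)+c\omega/\tau-cN$. After integration by parts the terms in $\Psi'$ cancel, leaving
$$2V^0_\tau=\mathbb E[(B+2c\xi)^2\Psi'']+4c^2\,\mathbb E[\omega\Psi''].$$
The first term is $D^2V^0[(B,2c)]$. For the second, compute $\tau^{-1}\mathbb E[\xi\omega\Psi']$ by each of the two formulas:
$$\mathbb E[\omega(B+2c\xi)\Psi'']=\mathbb E\big[\xi\big((N-1)\Psi'+2c\omega\Psi''\big)\big].$$
Thus $B\,\mathbb E[\omega\Psi'']=(N-1)V^0_B$. This proves (14) for $\tau>0$ and $B\ne0$, and hence everywhere by continuity.

Now define
$$W(\tau,u,z)=\sup_{A,B}\{Au+Bz-V(\tau,A,B)\}.$$
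By uniform convexity of $V$, the function $W$ is smooth. It is convex in $(u,z)$ and even in $z$. At the maximizer $(A,B)$,
$$z=V_B,\qquad W_z=B,\qquad W_\tau=-V_\tau,\qquad D^2W=(D^2V)^{-1}.$$
The quotient $\beta=W_z/z=B/V_B$ is positive, including its limiting value at $z=0$. Since $\Psi(A)\ge A_+$,
$$W(0,u,0)\le0\qquad\text{for }0\le u\le1.\tag{15}$$

### 4.2 Proof of (6)

Let $f$ be regular. Put
$$\psi=-(\phi'+K\phi),\qquad\tau(s)=\frac12\int_s^t\psi^2,\qquad F(s,u,g)=W\big(\tau(s),u,\phi(s)g\big).$$
Then $F_s=\frac12\psi^2V_\tau+\phi'gB$, $F_g=\phi B$ and $F_g/g=\phi^2\beta$. By (14),
$$\mathcal LF=\Big\{\frac{\psi^2}4D^2V[(B,2c)]+D^2W[(g,\phi y)]\Big\}-\psi gB+\Big\{\frac{(N-1)c^2\psi^2}\beta+\frac{\beta\phi^2(v-y)^2}{N-1}\Big\}.$$
The two Hessians are positive definite and inverse to each other, so the first brace is at least $\psi(gB+2c\phi y)$. The second brace is at least $2c\phi\psi(v-y)$. The terms in $y$ cancel, and
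$$\mathcal LF\ge2c\,\phi\psi\,v.$$

Recall that $\int\rho_sv_s$ is constant, and note that $\int_0^t2\phi\psi\,ds=\eta$. Lemma 5 and (15) give
$$\Lambda(0)+c\eta\int\rho\,v_0\le\Lambda(t)\le0.$$
Since $\rho$ is arbitrary, $W(\kappa^2,u,|Du|)+c\eta\,\partial_tu\le0$ a.e. at time $t$. Use the definition of $W$ and let $j\to\infty$. For all $A$ and $B$ we get
$$Au+B|Du|+c\eta\,\partial_tu\le\mathbb E(A+B\kappa Z+c\kappa^2Q)_+\quad\text{a.e.}$$
The boundary conditions on $\phi$ force $\kappa>0$. After renaming the coefficients, Lemma 4 gives (6) for $b>0$. The right side of (6) is continuous and even in $b$, so (6) holds for all $b$.

### 4.3 Every point is attained

A boundary point of $\mathcal Z_N$ maximizes some nonzero linear functional $(a,b,c)$. Since $a+bZ+cQ\ne0$ almost surely, that point corresponds to $\zeta=1_{\{a+bZ+cQ>0\}}$.

Suppose $c\ne0$. Then $\zeta$ is a function of $(Z+b/(2c))^2+Y$. On the $\mathrm{RCD}(0,N)$ space $([0,\infty),r^{N-1}dr)$, the heat flow is the Bessel semigroup:
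$$P_tf(|x|)=\mathbb E\,f\Big(\sqrt{(x+\sqrt{2t}Z)^2+2tY}\Big).$$
At $x=\sqrt{2t}\,b/(2c)$, choose $f$ so that the integrand equals $\zeta$. Differentiating the density of $(x+\sqrt{2t}Z,\,2tY)$ in $x$ and $t$ gives
$$(u,\sqrt{2t}\,|\nabla u|,2t\,\partial_tu)=(\mathbb E\zeta,\,|\mathbb E[\zeta Z]|,\,\mathbb E[\zeta Q]).$$
If $c=0$, the same identity holds on $\mathbb R$ at $x=0$, with $f(z)=1_{\{a+bz/\sqrt{2t}>0\}}$.

Every point of $\mathcal Z_N$ lies on a segment from $(\frac12,0,0)$ to a boundary point. That segment is realized by the data $\frac12+\theta(f-\frac12)$, $0\le\theta\le1$. ∎

## 5. Proof of Theorem 3

Let $(x_r)_{r\in[0,1]}$ be a constant-speed geodesic from $x_0$ to $x_1$. Put $\ell=d(x_0,x_1)$ and $t_r=(1-r)t_0+rt_1$. Let $\nu_r$ be the law of $(r\ell+\sqrt{2t_r}Z,\,2t_rY)$. Its density is
$$k_r(z,\omega)=C_N\,t_r^{-N/2}\,\omega^{(N-3)/2}\exp\Big(-\frac{(z-r\ell)^2+\omega}{4t_r}\Big).$$
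Under $\nu_r$, the function $S_r=\partial_r\log k_r$ has the law of $\frac\ell{\sqrt{2t_r}}Z+\frac{t_1-t_0}{2t_r}Q$. Direct differentiation also gives
$$S_r=\frac T{4t_r^2}+\beta(r),\qquad T=(t_1-t_0)(z^2+\omega)+2\ell t_0z,$$
where $\beta(r)$ does not depend on $(z,\omega)$. The key point is that $T$ does not depend on $r$.

Given $\lambda>0$, choose $\theta\in\mathbb R$ so that $a(r)=\theta/(4t_r^2)+\beta(r)$ satisfies $\int_0^1a=\log\lambda$. The set $E=\{T>\theta\}$ equals $\{S_r>a(r)\}$ for every $r$. Put $U(r)=u(x_r,t_r)$ and $\bar U(r)=\nu_r(E)$. The function $U$ is Lipschitz. By (7), for a.e. $r$,
$$U'-aU\le\ell\,|\nabla u|+(t_1-t_0)\,\partial_tu-au\le\int(S_r-a)_+\,d\nu_r=\bar U'-a\bar U.$$
Multiply by $\exp(-\int_0^ra)$ and integrate. This gives
$$\int f\,d\mu_1-\lambda\int f\,d\mu_0\le\nu_1(E)-\lambda\nu_0(E)\le\iint(k_1-\lambda k_0)_+\,dz\,d\omega.$$
Taking the supremum over $f$ proves the theorem for $\Psi(z)=(z-\lambda)_+$.

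Affine functions $\Psi$ give equality, so the theorem also holds for $(\lambda-z)_+$. Every convex function on $(0,\infty)$ is an affine function plus a positive mixture of these two families. Tonelli's theorem completes the proof. ∎
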